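\documentclass[prl,amssymb,amsmath]{revtex4-1}
\begin{document}
\title{Which curved spacetimes can be mapped into free Dirac spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Dirac equation in a curved spacetime of dimension four or higher can be obtained from the free flat-spacetime equation by a local map, that is, by a differential operator of any finite order. No symmetry or time independence is assumed. The metric must be conformally flat, and for a massless particle this is sufficient. For a massive particle, we prove that a map with bounded coefficients which annihilates no state exists if and only if the conformal factor is bounded together with its derivatives, depends on a single spacelike or timelike coordinate, and is given by an explicit Wronskian formula. As examples we treat a static wall, an oscillating universe, and a universe whose massive fermions can be read off a massless flat-spacetime simulator.
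\end{abstract}
\maketitle

The free Dirac equation has been realised in quantum simulators \cite{zitt}. Adding gravity normally requires a new Hamiltonian, with couplings tailored to the metric \cite{koke,rabi}. Sab\'in \cite{sabin} observed that this can be avoided for a massless particle in a static 1+1 dimensional spacetime, where it is enough to multiply the flat solution by a function of position. The idea was extended to time-dependent conformal factors \cite{molfetta} and applied to sections of other spacetimes \cite{faba}. These results rest on conformal covariance. They do not cover massive particles, for which the conformal factor survives as a variable mass.

Some variable masses can be reached if the map is allowed to contain derivatives. In 1+1 dimensions the Darboux--Crum method \cite{crum} gives static reflectionless profiles \cite{toyama,nieto}. Dunne and Thies \cite{dunne} constructed time-dependent transparent profiles with any number of colliding solitons, and left open whether their list is complete. In higher dimensions, special families have been studied through Darboux transformations \cite{yurov} and Huygens' principle \cite{chalub,yagdjian}. The closest general theory concerns Schr\"odinger operators intertwined with the Laplacian. There, a potential that is assumed meromorphic must have its poles on hyperplanes which obey the so-called locus equations \cite{bv,cfv,cgv}.

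In this work we solve the classification problem for the Dirac equation in 3+1 and higher dimensions, for maps with bounded coefficients that lose no states. The order of the map is arbitrary. The conformal factor may be any smooth positive function of all the coordinates, with no assumption of decay, periodicity or analyticity. We find that only one-dimensional profiles occur. In particular, no crossing or collision of solitons is possible, in contrast with the 1+1 dimensional case. The maps that do exist are of Darboux--Crum type. The new result is that no other spacetime admits one.

\section*{Methods}

We work in $n$ spacetime dimensions, with $\hbar=c=1$ and $\eta=\mathrm{diag}(-1,1,\dots,1)$. Dots denote contraction with $\eta$, and $\Box=\partial\cdot\partial$. The Dirac matrices have size $2r$ and satisfy $\{\gamma^\mu,\gamma^\nu\}=2\eta^{\mu\nu}$. The simulator solves
\begin{equation}\label{flat}
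(\gamma\cdot\partial+m_0)\phi=0,\qquad m_0\ge0 .
\end{equation}
Its coordinates label the points of a spacetime with smooth metric $g$, where the Dirac equation is $(\Gamma^\mu\nabla_\mu+m)\psi=0$. A \emph{local map} is a matrix differential operator $T$, of finite order and with smooth coefficients, which sends every flat solution to a curved one.

Let $\mathcal A=\mathbb C[k]/(k^2-m_0^2)$ be the ring of polynomials on the complex mass shell. If $u\in\mathcal A^{2r}$ and $(\gamma\cdot k+m_0)u=0$, then
\begin{equation}\label{P}
T(ue^{k\cdot x})=P(k,x)\,e^{k\cdot x},
\end{equation}
with $P$ polynomial in $k$. This already restricts the geometry.

\medskip\noindent\textbf{Proposition.} \emph{Let $n\ge3$. If some local map does not annihilate all flat solutions on any open set, then $g=\Omega^2\eta$.}

\emph{Proof.} Every flat solution is locally a superposition of plane waves, so on each open set some $P$ is nonzero. Let $p$ be its part of highest degree in $k$ on that set. The curved equation gives $\Gamma^\mu k_\mu p=0$, and hence $g^{\mu\nu}k_\mu k_\nu\,p=0$, on the cone $k^2=0$. This cone is irreducible, so $g$ is proportional to $\eta$ wherever $p\neq0$. Such points are dense. $\square$

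\medskip
From now on $g=\Omega^2\eta$ on $\mathbb R^n$, with $\Omega>0$. By conformal covariance \cite{hitchin}, in the frame $\Omega^{-1}\partial_\mu$ the spinor $\chi=\Omega^{(n-1)/2}\psi$ obeys
\begin{equation}\label{curved}
(\gamma\cdot\partial+M)\chi=0,\qquad M=m\Omega .
\end{equation}
We regard $T$ as a map from $\phi$ to $\chi$. For $m=m_0=0$ we can take $T=1$, which for $n=2$ is the map of Ref.~\cite{sabin}. This settles the massless case, and we assume $m>0$.

Let $\mathcal B$ be the set of smooth functions that are bounded together with each of their derivatives. We call $T$ \emph{bounded} if its coefficients lie in $\mathcal B$. Since $|\chi|^2$ is the probability density in the simulator's coordinates, such a map sends sufficiently regular states to normalisable ones, uniformly in time. We call $T$ \emph{faithful} if it annihilates no nonzero normalisable solution.

The functions $P$ in Eq.~(\ref{P}) satisfy
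\begin{align}
(\gamma\cdot k+\gamma\cdot\partial+M)P&=0,\label{first}\\
(\Box+2k\cdot\partial)P&=(U-\gamma\cdot\partial M)P,\qquad U=M^2-m_0^2 .\label{second}
\end{align}
The second equation follows by applying $\gamma\cdot k+\gamma\cdot\partial-M$ to the first. Any solution of Eq.~(\ref{first}) that is polynomial in $k$ on the mass shell will be called a \emph{polynomial wave}.

We will count degrees in $k$ in three ways. Here $\alpha$ and $\beta$ are real vectors, and $k_\perp$ is orthogonal to the vectors displayed with it.
\begin{itemize}
\item[(a)] All components of $k$ have degree 1.
\item[(b)] If $\alpha^2=\epsilon=\pm1$, write $k=\lambda\alpha+k_\perp$ and give $\lambda,k_\perp$ the degrees $0,1$.
\item[(c)] If $\alpha^2=\beta^2=0$ and $\alpha\cdot\beta=1$, write $k=\tau\alpha+z\beta+k_\perp$ and give $\tau,z,k_\perp$ the degrees $2,0,1$.
\end{itemize}
The leading part of $k^2-m_0^2$ is $k^2$, $k_\perp^2$ or $2\tau z+k_\perp^2$, respectively. Each is irreducible for $n\ge4$. Leading parts of elements of $\mathcal A$ therefore lie in an integral domain, the \emph{graded ring} of polynomials modulo this quadratic form, and degrees add under multiplication.

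We need four lemmas.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $k_1,\dots,k_d$ be linearly independent elements of an integral domain over $\mathbb C$, and let $F(x_1,\dots,x_d)$ take values in a finite-dimensional subspace. All derivatives of $F$ of sufficiently high order are constant linear combinations of derivatives of $\sum k_a\partial_aF$. In particular, a bounded solution of $\sum k_a\partial_aF=0$ is constant.}

\emph{Proof.} The matrix $C(\xi)$ of multiplication by $\sum k_a\xi_a$ is injective for every complex $\xi\ne0$. By the Nullstellensatz, its maximal minors generate an ideal containing all monomials of high degree. By Cramer's rule, each such monomial times the identity is a polynomial left multiple of $C(\xi)$. Replacing $\xi$ by $\partial$ proves the first claim. For the second, $F$ is a bounded polynomial. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{Let $T$ be bounded and faithful. For each of (a), (b), (c) there are $r$ polynomial waves with coefficients in $\mathcal B$ whose leading parts are linearly independent over the graded ring.}

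\emph{Proof.} The spinors $u$ form an $\mathcal A$-module of rank $r$. The map $u\mapsto P$ is injective, since otherwise a wave packet built from $ue^{k\cdot x}$ with real momenta would be annihilated. Take independent $P_1,\dots,P_r$. Evaluating suitable components at suitable points gives a nonzero $r\times r$ determinant $\Delta\in\mathcal A$, and $\sum\deg P_i-\deg\Delta\ge0$.

If the leading parts are dependent, choose $c_i\in\mathcal A$ so that the leading terms of $\sum c_iP_i$ cancel, with $c_1\neq0$ say. Replace $P_1$ by this sum. Then $\deg\Delta$ grows by $\deg c_1$, while $\deg P_1$ grows by less. The nonnegative integer above decreases, so the process ends. $\square$

\medskip\noindent\textbf{Lemma 3.} \emph{Let $n\ge4$, let $k\neq0$ be null, and let $\xi\neq0$ be orthogonal but not parallel to $k$. Then $\gamma\cdot\xi$ preserves the $r$-dimensional space $\ker\gamma\cdot k$ and is not a scalar on it.}

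\emph{Proof.} For $e\perp k$ the matrix $\gamma\cdot e$ anticommutes with $\gamma\cdot k$, so it preserves the kernel. If $\gamma\cdot\xi=c$ there, then $c\,\gamma\cdot e=e\cdot\xi$ for all $e\perp k$. For $c=0$ this makes $\xi$ parallel to $k$. For $c\ne0$ it makes every $\gamma\cdot e$ a scalar, which is impossible because $k^\perp$ contains two orthonormal vectors. $\square$

\medskip
The last lemma collects classical one-dimensional facts \cite{crum,marchenko}. Primes denote $d/ds$.

\medskip\noindent\textbf{Lemma 4.} \emph{Let $F=\sum_{a=0}^lF_a(s)\lambda^{l-a}$, with $F_a\in\mathcal B$ and $F_0\not\equiv0$, satisfy}
\begin{equation}\label{oned}
F''+2\lambda F'=qF .
\end{equation}
\emph{We can normalise $F_0=1$. Then $L=\sum F_a\partial_s^{l-a}$ obeys $L\partial_s^2=(\partial_s^2-q)L$, its kernel $Y$ is invariant under $\partial_s^2$, and}
\begin{equation}\label{qW}
q=2F_1'=-2(\log W)'',
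\end{equation}
\emph{where the Wronskian $W$ of $Y$ is an exponential polynomial. If $q$ is real, then $q\le0$.}

\emph{Proof.} The two highest powers of $\lambda$ give $F_0'=0$ and, after normalising, $q=2F_1'$. The function $h=Le^{\lambda s}=Fe^{\lambda s}$ satisfies $h''=(\lambda^2+q)h$, which is the intertwining relation. Hence $Y$ is invariant under $\partial_s^2$ and consists of exponential polynomials. Abel's formula gives $F_1=-W'/W$.

Let $q$ be real. Then $\mathrm{Im}(h'\bar h)$ equals $\mathrm{Im}(\lambda^2)\int_{-\infty}^s|h|^2$ if $\mathrm{Re}\,\lambda>0$, and $-\mathrm{Im}(\lambda^2)\int_s^\infty|h|^2$ if $\mathrm{Re}\,\lambda<0$. At fixed $s$, the imaginary part of the rational function $h'/h=\lambda+F'/F$ thus has the sign of $\mathrm{Im}\,\lambda$. So $F'/F=-\sum c_a/(\lambda-\lambda_a)$ with $c_a>0$. Comparing with $F'/F=q/(2\lambda)+O(\lambda^{-2})$ gives $q\le0$. $\square$

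\section*{Results}

We write $W[\cdots]$ for a Wronskian in $s$, the empty one being 1. We set $\sigma=1$ for a spacelike direction ($\epsilon=1$) and $\sigma=i$ for a timelike one ($\epsilon=-1$).

\medskip\noindent\textbf{Theorem.} \emph{Let $n\ge4$ and $m>0$. A bounded faithful local map from Eq.~(\ref{flat}) to Eq.~(\ref{curved}) exists if and only if $\Omega$ belongs to $\mathcal B$, depends on one real coordinate $s=\alpha\cdot x$ with $\alpha^2=\epsilon=\pm1$, and has the form}
\begin{equation}\label{class}
m\Omega=\sigma\frac{d}{ds}\log\frac{W[y_1,\dots,y_l,y_0]}{W[y_1,\dots,y_l]} .
\end{equation}
\emph{Here $l\ge0$, and $y_0,\dots,y_l$ are linearly independent complex functions such that $Y=\mathrm{span}(y_1,\dots,y_l)$ satisfies}
\begin{equation}\label{flag}
y_1'',\dots,y_l''\in Y,\qquad y_0''-\epsilon m_0^2\,y_0\in Y .
\end{equation}
\emph{In that case one such map is}
\begin{equation}\label{map}
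T=(\gamma\cdot\partial-M)\,L\,\Pi,\qquad Lf=\frac{W[y_1,\dots,y_l,f]}{W[y_1,\dots,y_l]},\qquad \Pi=\frac12\Big(1+\frac{\gamma\cdot\alpha}{\sigma}\Big).
\end{equation}

We first verify Eq.~(\ref{map}), and then prove necessity in five steps.

\medskip\noindent\textbf{The map.} The operator $L=\partial_s^l+F_1\partial_s^{l-1}+\dots+F_l$ has meromorphic coefficients and kernel $Y$. Since $L\partial_s^2$ vanishes on $Y$, it is right-divisible by $L$. Comparing the highest terms gives $L\partial_s^2=(\partial_s^2-q)L$, with $q=2F_1'$. Thus $f=Ly_0$ obeys $f''=(q+\epsilon m_0^2)f$, and $M=\sigma f'/f$ gives
\begin{equation}\label{miura}
q=\epsilon\,(M^2-m_0^2+\sigma M').
\end{equation}
Split $\Box=\epsilon\partial_s^2+\Box_\perp$. On the range of $\Pi$ we have
\[
(\gamma\cdot\partial+M)(\gamma\cdot\partial-M)=\epsilon(\partial_s^2-q)+\Box_\perp-m_0^2 .
\]
Therefore $(\gamma\cdot\partial+M)T=L\Pi(\Box-m_0^2)$, and $T$ is a local map.

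To see that $T$ is bounded, note that $q\in\mathcal B$ and that the symbol $F(\lambda,s)$ of $L$ satisfies Eq.~(\ref{oned}). The recursion $2F_{a+1}'=qF_a-F_a''$ shows that the $F_a$ have no real poles. The function $\mu=\lambda+F'/F$ obeys $\mu'+\mu^2=\lambda^2+q$, so the coefficients of its expansion in $1/\lambda$ are polynomials in $q$ and its derivatives. The product $F(\lambda)F(-\lambda)[\mu(\lambda)-\mu(-\lambda)]$ is a Wronskian of two solutions and does not depend on $s$. It follows that the polynomial $F(\lambda)F(-\lambda)$ has bounded coefficients, and hence bounded roots. So the $F_a$ are bounded, and the recursion puts them in $\mathcal B$.

To see that $T$ is faithful, suppose that $T\phi=0$. Applying $1-\Pi$ gives $\gamma\cdot\partial_\perp L\Pi\phi=0$, so $L\Box_\perp\Pi\phi=0$. If $Q$ is the characteristic polynomial of $\partial_s^2$ on $Y$, then $Q(\partial_s^2)$ is right-divisible by $L$. Hence $Q(\partial_s^2)\Box_\perp\Pi\phi=0$. The symbol $Q(\lambda^2)k_\perp^2$ is nonzero almost everywhere on the mass shell, so $\Pi\phi=0$. Projecting Eq.~(\ref{flat}) with $\Pi$ then gives $\gamma\cdot\partial_\perp\phi=0$, and so $\phi=0$.

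This construction works in every dimension $n\ge2$. For the converse, let $n\geq4$ and let $T$ be any bounded faithful map.

\medskip\noindent\textbf{Step 1: the mass is a finite sum of one-dimensional profiles.} Use the degree (a), and expand $P=p+P_{N-1}+\cdots$ in harmonic polynomials of $k$. The leading terms of Eqs.~(\ref{first}) and (\ref{second}) give $\gamma\cdot k\,p=0$ and $k\cdot\partial p=0$ on the null cone. By Lemma 1, $p$ does not depend on $x$. The next terms give, also on the cone,
\begin{equation}\label{next}
\gamma\cdot k\,P_{N-1}+Mp=0,\qquad 2k\cdot\partial P_{N-1}=(U-\gamma\cdot\partial M)\,p .
\end{equation}
The first relation shows that $M\in\mathcal B$. The Fourier transform of the second is
\begin{equation}\label{fourier}
(\hat U-i\gamma\cdot\xi\,\hat M)\,p(k)=2i(k\cdot\xi)\hat P_{N-1}.
\end{equation}

By Lemma 2 we have $r$ spinors $p(k)$, which span $\ker\gamma\cdot k$ outside a proper algebraic subset $Z$ of the cone. The complex null vectors orthogonal to a real $\xi\ne0$ form a hypersurface of the cone, and they span $\xi^\perp$. Since $Z$ has finitely many components, it contains this hypersurface for only finitely many directions $\alpha_1,\dots,\alpha_J$. We may take $J\ge2$ and $\alpha_j^2\in\{1,-1,0\}$.

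Near any other $\xi$ we can choose smoothly a null vector $k(\xi)\notin Z$, orthogonal but not parallel to $\xi$. Substituting it in Eq.~(\ref{fourier}) and using Lemma 3 gives $\hat U=\hat M=0$ near $\xi$. Thus $\hat M$ and $\hat U$ are supported on the lines $\mathbb R\alpha_j$.

Let $\langle\cdot\rangle_j$ be an invariant mean over translations in the hyperplane $\alpha_j\cdot x=0$, that is, a Banach limit of averages over large cubes. On $\mathcal B$ it is positive, commutes with derivatives and convolutions, and produces functions of $\alpha_j\cdot x$. We claim that
\begin{equation}\label{ridge}
M=\mathrm{const}+\sum_jw_j,\qquad U=\mathrm{const}+\sum_jU_j,\qquad w_j=\langle M\rangle_j,\quad U_j=\langle U\rangle_j .
\end{equation}
Indeed, convolve $M$ with a Schwartz function whose Fourier transform has compact support meeting at most the $j$th line. The result is bounded and has its Fourier transform on that line. It therefore depends only on $\alpha_j\cdot x$ and equals its own mean. So the transform of $M-\sum w_j$ is supported at the origin, and this bounded function is constant. The same argument applies to $U$.

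\medskip\noindent\textbf{Step 2: each profile solves a one-dimensional problem.} Fix $\alpha=\alpha_j$ and $s=\alpha\cdot x$. Use the degree (b) or (c), and let $F$ be the leading part of one of the waves in Lemma 2.

In case (b), Eq.~(\ref{second}) gives $k_\perp\cdot\partial F=0$. In case (c) it first gives $\alpha\cdot\partial F=0$. Averaging the equation along the direction $\alpha$ then removes the term $\tau\alpha\cdot\partial$, and again leaves $k_\perp\cdot\partial F=0$. In both cases Lemma 1 shows that $F$ depends only on $s$. We now apply $\langle\cdot\rangle_j$ to Eq.~(\ref{second}) and take the leading part:
\begin{equation}\label{avg}
\alpha^2F''+2(\alpha\cdot k)F'=(U_j-\gamma\cdot\alpha\,w_j')F .
\end{equation}

If $\alpha$ is null, then $(\gamma\cdot\alpha)^2=0$ and
\[
F(s)=\exp\Big(\frac1{2z}\int_0^sU_j\Big)\Big[1-\frac{\gamma\cdot\alpha}{2z}\big(w_j(s)-w_j(0)\big)\Big]F(0).
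\]
For generic fixed $k_\perp$ we have $\tau=-k_\perp^2/2z$, and $F$ is a nonzero rational function of $z$. The exponential must then be rational in $z$, which forces $U_j=0$.

If $\alpha$ is not null, the components of $F$ in the eigenspaces $\gamma\cdot\alpha=\mp\sigma$ satisfy Eq.~(\ref{oned}) with
\begin{equation}\label{qpm}
q_\pm=\epsilon\,(U_j\pm\sigma w_j').
\end{equation}
Both eigenspaces occur among the $r$ leading parts. Suppose instead that all of them lay in one eigenspace. They also lie in $\ker\gamma\cdot k_\perp$, by Eq.~(\ref{first}), and by Lemma 3 the intersection has dimension less than $r$. Moreover, any two scalar solutions of Eq.~(\ref{oned}) that are polynomial in $\lambda$ are proportional. This is because their Wronskian has the form $C(\lambda)e^{-2\lambda s}$ and is polynomial in $\lambda$, so it vanishes. The $r$ leading parts would therefore be dependent, contrary to Lemma 2.

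Lemma 4 thus applies to both $q_+$ and $q_-$, and
\begin{equation}\label{Uj}
U_j=-\epsilon\,(\log W_+W_-)''.
\end{equation}
This has three consequences.
\begin{itemize}
\item[(i)] $U_j$ is the derivative of a function in $\mathcal B$. Hence $\langle U_j\rangle_i=0$ for $i\neq j$, and the constant in the expression (\ref{ridge}) for $U$ is zero.
\item[(ii)] If $\alpha_j$ is spacelike, then $q_\pm$ are real and $U_j\le0$.
\item[(iii)] $U_j$ is meromorphic in $s$. Its singular parts are $\epsilon N_c/(s-c)^2$, where $N_c$ is the order of a zero $c$ of $W_+W_-$. If there are no zeros, then $W_+W_-$ is a pure exponential by Hadamard's factorisation theorem, and $U_j=0$.
\end{itemize}
We have obtained $M^2=m_0^2+\sum U_j$. The next two steps show that at most one $U_j$ is nonzero.

\medskip\noindent\textbf{Step 3: spacelike profiles cannot coexist.} Suppose that every nonzero $U_j$ has a spacelike direction. By (ii), $m_0^2+U_j\ge M^2>0$. Define
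\[
d_j=m_0-\sqrt{m_0^2+U_j},\qquad 0\le d_j\le|U_j|^{1/2}.
\]
Since $M>0$, we have
\[
0\le m_0-d_j-M\le\Big(\sum_{i\ne j}|U_i|\Big)^{1/2}.
\]
By (i) and (ii), $\langle|U_i|\rangle_j=0$ for $i\ne j$. The Cauchy--Schwarz inequality then gives $w_j=m_0-d_j$ and $\langle d_i\rangle_j=0$. Equation (\ref{ridge}) becomes $M=m_0-\sum d_j$. Squaring, and using $U_j=d_j^2-2m_0d_j$, we find
\begin{equation}
\sum_{i<j}d_i(\alpha_i\cdot x)\,d_j(\alpha_j\cdot x)=0 .
\end{equation}
Every term is nonnegative, and the two arguments of each term can be chosen independently. So at most one $d_j$ is nonzero.

\medskip\noindent\textbf{Step 4: a timelike profile excludes all others.} Suppose that at least two $U_j$ are nonzero, and that one of them has a timelike direction. No sign is available now, so we study the complex poles.

\emph{The mass is meromorphic.} By (iii), $M^2$ extends meromorphically to $\mathbb C^n$, with poles in at least two directions. Hence at least two profiles, say $w_1$ and $w_2$, are nonconstant. Since $M>0$, it is real analytic, and each of its derivatives is $M$ times a meromorphic function.

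For $i\ne j$ choose a vector $v_i$ with $\alpha_i\cdot v_i=0$ and $\alpha_j\cdot v_i=1$. Applying $\prod_{i\neq j}v_i\cdot\partial$ to Eq.~(\ref{ridge}) gives $w_j^{(J-1)}=h_jM$, with $h_j$ meromorphic. Neither $h_1$ nor $h_2$ is identically zero, since $w_1$ and $w_2$ are bounded and nonconstant. Restrict the identity $w_1^{(J-1)}=w_2^{(J-1)}h_1/h_2$ to a generic line on which $\alpha_2\cdot x$ is constant. It shows that $w_1^{(J-1)}$ is meromorphic on $\mathbb C$. So $M=w_1^{(J-1)}/h_1$ is meromorphic on $\mathbb C^n$.

By (iii), the poles of $M$ lie on a locally finite family of non-null hyperplanes $\ell=\alpha_j\cdot x-c=0$. Near a generic point of one of them, $M=\rho/\ell+O(\ell)$ with $\rho^2=\epsilon N_c$. The residue $\rho$ is thus constant. It is real for a spacelike normal and imaginary for a timelike one.

\emph{A condition at each pole.} In terms of the complex normal coordinate $s=\pm\ell/\sigma$, we can write
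\begin{equation}\label{laurent}
M=\frac\nu s+M_1s+M_2s^2+\cdots,\qquad\nu=|\rho|>0,
\end{equation}
where the $M_i$ are functions on the hyperplane. We claim that \emph{$\nu$ is an integer, and that $M_2\equiv0$ if $\nu\ge2$}. The argument adapts the trivial monodromy analysis of Ref.~\cite{dg} and of Theorem 2.2 in Ref.~\cite{cfv}.

Take a nonzero polynomial wave and expand it as in Step 1. Equation (\ref{second}) expresses $k\cdot\partial$ of each term through $M$ and the terms of higher degree. By Lemma 1, each term is then obtained from these by differentiation and repeated integration. By downward induction, $P$ continues analytically along all paths that avoid the poles. Near a generic point of our hyperplane it is a polynomial in $\log s$ with meromorphic coefficients. The coefficient of the highest power of $\log s$ is again a nonzero polynomial wave. We may therefore assume that $P$ is meromorphic near that point.

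Split $\chi=Pe^{k\cdot x}$ into the eigenvectors $\chi^\pm$ of $\gamma\cdot\partial s$, with eigenvalues $\pm1$. Let $D=\gamma\cdot\partial_\perp$ be the tangential Dirac operator. Then
\[
(\pm\partial_s+M)\chi^\pm+D\chi^\mp=0 .
\]
The lowest power of $s$ is either $s^{-\nu}$, in $\chi^+$, or $s^{\nu}$, in $\chi^-$. In particular $\nu$ is an integer. In the second case $P$ would vanish on the hyperplane. Its part of highest degree in $k$ is constant along the null direction $k$, so it would vanish identically, which is absurd.

Hence $\chi^+=\sum_{j\geq0} A_js^{j-\nu}$ and $\chi^-=\sum_{j\geq0} B_js^{j-\nu}$, with $A_0\ne0$ and $B_0=0$. The coefficients obey
\begin{align}
jA_j&=-DB_{j-1}-\sum_{i\ge1}M_iA_{j-1-i},\nonumber\\
(2\nu-j)B_j&=-DA_{j-1}-\sum_{i\ge1}M_iB_{j-1-i}.\label{frob}
\end{align}
For $0<j<2\nu$ these equations determine $A_j$ and $B_j$ from $A_0$. For $j=2\nu$ the second one is a constraint $KA_0=0$.

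The operator $K$ is a sum over chains of steps that lead from $A_0$ to $B_{2\nu}$. A factor $D$ advances the index by 1 and exchanges $A$ with $B$. A factor $M_i$ advances it by $i+1$ without exchange. Each step carries a minus sign, and all denominators are positive. A chain has an odd number of factors $D$ and even total length, so it contains some $M_i$ with $i$ even.

For $\nu\geq2$, the highest order in $D$ therefore comes from the chains with one $M_2$ and $2\nu-3$ factors $D$. These all have the same sign. So
\[
K=C\,M_2D^{2\nu-3}+\text{terms of lower order},\qquad C\ne0 .
\]
Now $A_0$ is an exponential times a nonzero polynomial in $k$. If $\tilde p$ is the leading part of this polynomial, then $M_2(\gamma\cdot k_\perp)^{2\nu-3}\tilde p=0$ on the null cone. Since $k_\perp^2$ does not vanish identically on the cone, $M_2\equiv0$. This proves the claim.

\emph{Two poles cannot cross.} By assumption there are two nonparallel polar hyperplanes, one of them with a timelike normal. Take a generic point of their intersection as origin. Let $\ell_j=0$ be all the polar hyperplanes through it. There are at least two, and their real normals span a Lorentzian plane.

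Both $M-\sum\rho_j/\ell_j$ and $M^2-\sum\rho_j^2/\ell_j^2$ are holomorphic near the origin. Comparing the parts of degree $-2$ gives
\begin{equation}\label{vertex}
\Big(\sum_j\frac{\rho_j}{\ell_j}\Big)^2=\sum_j\frac{\rho_j^2}{\ell_j^2}.
\end{equation}
For real arguments the right side is real. So the real part of $\sum\rho_j/\ell_j$, which collects the spacelike normals, times its imaginary part, which collects the timelike ones, is zero. The imaginary part is a nonzero rational function. Hence all the normals are timelike, and $\rho_j=i\nu_j$ with nonzero integers $\nu_j$.

After a boost and a relabelling, $\ell_j=t\cosh\theta_j+\zeta\sinh\theta_j$, with $\theta_1=0$ and $\theta_j>0$ for $j>1$. Set $\zeta=1$ and expand
\[
G=\sum_{j>1}\frac{\nu_j}{\ell_j}=G_0+G_1t+G_2t^2+\cdots,\qquad G_2=G_0+\sum_{j>1}\frac{\nu_j}{\sinh^3\theta_j}.
\]
Equation (\ref{vertex}) reads $2\nu_1G/t+G^2=\sum_{j>1}\nu_j^2/\ell_j^2$. The coefficient of $t^{-1}$ gives $G_0=0$. The coefficient of $t$ then gives
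\begin{equation}
|\nu_1|\,|G_2|=\sum_{j>1}\frac{\nu_j^2\cosh\theta_j}{\sinh^3\theta_j}>\sum_{j>1}\frac{|\nu_j|}{\sinh^3\theta_j}\ge|G_2| .
\end{equation}
Therefore $G_2\ne0$ and $|\nu_1|\ge2$. But the coefficient of $t^2$ in $M$, on the hyperplane $t=0$, is $iG_2\zeta^{-3}$ plus a holomorphic function. It does not vanish identically, which contradicts the condition at each pole. So the situation assumed in this step is impossible.

\medskip\noindent\textbf{Step 5: the remaining profile.} If all $U_j$ vanish, then $M=m_0$, which is Eq.~(\ref{class}) with $l=0$. Otherwise exactly one is nonzero, its direction is not null, and $M=w_j$. Then $q_+$ is the potential (\ref{miura}). Let $L$ and $Y$ be given by Lemma 4.

The function $f=\exp(\sigma^{-1}\int M\,ds)$ obeys $f''=(q_++\epsilon m_0^2)f$. Choose $y_0$ with $Ly_0=f$. The intertwining relation gives $L(y_0''-\epsilon m_0^2y_0)=0$, so Eq.~(\ref{flag}) holds for any basis of $Y$. Finally, $M=\sigma f'/f$ is Eq.~(\ref{class}). This completes the proof of the theorem. $\square$

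\medskip\noindent\textbf{Examples.} For $l=1$ the map is
\[
\psi=\Omega^{-(n-1)/2}\,(\gamma\cdot\partial-m\Omega)\Big(\partial_s-\frac{y_1'}{y_1}\Big)\Pi\,\phi .
\]
In the first two examples $\kappa,\omega>0$ and $\kappa^2+\omega^2=m_0^2$.

Taking $s$ spacelike, $y_1=\cosh\kappa s$ and $y_0=e^{m_0s}$, and shifting the origin, we obtain a static wall,
\begin{equation}
m\Omega=m_0-\frac{2\kappa^2}{m_0+\omega\cosh2\kappa s},\qquad\omega>m_0/2 .
\end{equation}
This is the bag profile of Ref.~\cite{dhn}. The inequality ensures that $\Omega>0$.

Taking $s=t$, $y_1=\cos(\omega t-i\delta)$ with $\tanh2\delta=\omega/m_0$, and $y_0=e^{im_0t}$, we obtain an oscillating universe,
\begin{equation}
m\Omega=\frac{2\omega^2}{m_0+\kappa\cos2\omega t}-m_0,\qquad\kappa<m_0/2 .
\end{equation}
This is the profile of the Akhmediev breather at its peak \cite{akhmediev}.

For $m_0=0$, the choice $y_1=\cosh(\kappa t+i\pi/4)$, $y_0=1$ gives the Rosen--Zener pulse \cite{rosen},
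\begin{equation}
m\Omega=2\kappa\,\mathrm{sech}\,2\kappa t .
\end{equation}
It describes a universe that expands and recollapses. Its massive fermions are obtained exactly from a massless flat simulator.

\medskip\noindent\textbf{A singular example.} If singular maps on part of Minkowski spacetime are allowed, the mass can depend on two coordinates. Let $\alpha_1,\alpha_2,\alpha_3$ be unit spacelike vectors with zero sum, put $\ell_j=\alpha_j\cdot x$, and take
\begin{equation}\label{A2}
M=\frac1{\ell_1}+\frac1{\ell_2}+\frac1{\ell_3}.
\end{equation}
This is positive in the wedge $\ell_1,\ell_2>0$. We construct a map using Berest's formula, following Theorem 3.1 of Ref.~\cite{cfv} (see Ref.~\cite{cgv} for matrix potentials).

Let $\mathcal L=(\gamma\cdot\partial+M)(\gamma\cdot\partial-M)=\Box-M^2-\gamma\cdot\partial M$. At each wall $s=\ell_j=0$, Eq.~(\ref{laurent}) holds with $\nu=1$. The potential $M^2+\gamma\cdot\partial M$ has a holomorphic block for $\gamma\cdot\alpha_j=1$ and a block $2s^{-2}+M_1+O(s^2)$ for $\gamma\cdot\alpha_j=-1$. Its off-diagonal blocks are $O(s)$. So $\mathcal L$ preserves the class of functions whose first component is holomorphic at each wall and whose second component has the form $a/s+O(s)$.

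For unconstrained $k$, define matrices $R_i$ by
\[
R_ie^{k\cdot x}=(\mathcal L-k^2)^i\big(\ell_1\ell_2\ell_3\,e^{k\cdot x}\big).
\]
Then $\ell_1\ell_2\ell_3R_i$ is a polynomial, and $R_i$ has degree at most $3-i$ in $x$. The sequence therefore terminates. The part of highest degree in $x$ of its last nonzero term is annihilated by $k\cdot\partial$. For generic $k$ that part cannot have poles on the walls, so its degree is not negative.

The last term is thus $R_3=48\prod_j(\alpha_j\cdot k)+\cdots$. It is the symbol of a third-order operator $L$ with $\mathcal LL=L\Box$. Hence $T=(\gamma\cdot\partial-M)L\gamma^0$ sends flat massless solutions to solutions of Eq.~(\ref{curved}) with the mass (\ref{A2}). This map is nontrivial, since its leading symbol acts on $\ker\gamma\cdot k$ as multiplication by $96\,k^0\prod_j(\alpha_j\cdot k)$.

\section*{Discussion}

We have determined how far the mapping technique of Ref.~\cite{sabin} extends in 3+1 and higher dimensions. For massless particles it covers exactly the conformally flat metrics. The full Schwarzschild and Ellis wormhole geometries have nonzero Weyl tensor, so no local map of any order reaches them, whatever the mass. Their 1+1 dimensional sections are accessible only because every two-dimensional metric is locally conformally flat.

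For massive particles, the spacetimes that admit a bounded faithful map are exactly those of Eq.~(\ref{class}). Up to a Lorentz transformation, they are static plane-symmetric walls or spatially flat homogeneous universes, and each comes with the explicit map (\ref{map}). In these backgrounds the curved dynamics follows from a free simulator and finitely many derivatives of its output. Spatially localised distortions of the metric, crossing walls and walls in relative motion are all excluded, however high the order of the map.

The classification does not cover maps with unbounded coefficients, and Eq.~(\ref{A2}) shows that further spacetimes appear once singularities are allowed. Our proof also uses $n\ge4$, in Lemma 3 and in the irreducibility of the quadrics. The 2+1 dimensional case, which lies between the rigidity found here and the colliding solitons of Ref.~\cite{dunne}, is left open.

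\end{document}
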